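\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\dR{\mathbb R}
\newcommand\dC{\mathbb C}
\newcommand\gH{\mathfrak H}
\newcommand\gK{\mathfrak K}
\newcommand\gT{\mathfrak T}
\newcommand\gk{\mathfrak k}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\sN{\mathsf N}
\newcommand\gl{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
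\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Asymptotic completeness for contacts to reservoirs\\ with a density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A quantum particle is coupled to a reservoir by a point contact or by a sufficiently fast decaying operator-valued potential in $\dR^d$, $d\ge1$. The coupling is bounded and of arbitrary strength. We assume only that the reservoir has a locally finite density of states with respect to a semifinite trace, and we prove asymptotic completeness: the scattering operator is unitary, and in every state orthogonal to the scattering states the particle stays near the contact for all times. The theorem applies to every reservoir in thermal equilibrium, interacting or not, and gives Landauer--B\"uttiker formulas with inelastic processes. It also yields almost sure completeness, with finitely many bound states, for potentials with arbitrary stationary time dependence, in particular for quasi-periodic ones, and completeness for scattering by ergodic surfaces.
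\end{abstract}

\tableofcontents

\section{Introduction}

A contact between a particle $\{\gH,A_0\}$ and a reservoir $\{\gT,T\}$ is modelled in two steps. One forms the decoupled Hamiltonian
\[
S_0=A_0\otimes I_\gT+I_\gH\otimes T\qquad\text{in}\qquad \gK=\gH\otimes\gT,
\]
and then modifies it near one point of the configuration space of the particle. Boitsev, Brasche, Malamud, Neidhardt and Popov \cite{BBMNP} perform the second step by extension theory. They restrict $A_0$ to a symmetric operator $A$ and describe extensions $S_B$ of $S=A\otimes I_\gT+I_\gH\otimes T$ by boundary operators $B$ which act on the reservoir as well. Their stated aim is to obtain the electron and photon currents through the contact from the scattering matrix, by the Landauer--B\"uttiker formula.

This program requires the wave operators
\begin{equation}\label{wave}
W_\pm=\slim_{t\to\pm\infty}e^{itS_B}e^{-itS_0}
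\end{equation}
to be complete. For a single cavity mode the spectrum of $T$ is discrete and classical methods are available, cf.\ \cite{BMN,BBNP,NWZ}. For a macroscopic reservoir the spectrum of $T$ typically fills the real line. Every energy is then a threshold, and the resolvent difference is in general not compact. The particle might be captured, or it might drift away with vanishing velocity and be neither bound nor free. Moreover, a bound particle can have absolutely continuous total energy. Bound states therefore have to be defined geometrically:
\begin{equation}\label{bound}
\gK_b:=\Big\{\psi\in\gK:\ \lim_{R\to\infty}\ \sup_{t\in\dR}\big\|\one_{|x|>R}\,e^{-itS_B}\psi\big\|=0\Big\},
\end{equation}
where $x$ is the position of the particle.

The completeness problem has been studied for three kinds of reservoirs. For Bose fields at zero temperature the theorems of \cite{DGK,FS,FGS} describe the scattering of bosons by a bound particle. At positive temperature, \cite{FMS} excludes invariant normal states of an atom weakly coupled to a free field.

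A classical reservoir produces a time-dependent potential. Completeness holds for periodic \cite{Ho,Ya} and for Markovian \cite{Pi} potentials, but it fails for general time dependence \cite{Yaf}. Soffer and Wu \cite{SW1,SW2} split solutions into a free and a weakly localized part. In dimensions $d\ge5$, where free waves decay fast enough (cf.\ also \cite{Tao}), they obtain localization of the second part and treat quasi-periodic potentials. To our knowledge the quasi-periodic problem for large potentials has remained open in dimensions $d\le4$.

Finally, $T$ may describe the motion along a surface. Periodic surfaces were treated by Davies and Simon \cite{DS}, and random lattice surfaces in certain regimes by Jak\v si\'c and Last \cite{JL}. For general surface potentials Black and Malinovitch \cite{BM} show that states which do not scatter leave the surface at most sublinearly in time.

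We show that one structural property of the reservoir implies completeness. Suppose that $T$ and the coupling are affiliated with a von Neumann algebra with a trace $\tau$, and that the \emph{density of states} $\sN(\Delta)=\tau(E_T(\Delta))$ is finite on bounded sets. Theorem \ref{main} states that
\begin{equation}\label{AC}
\ran W_+=\ran W_-=\gK\ominus\gK_b ,
\end{equation}
and that the projection $P$ onto $\gK_b$ satisfies
\begin{equation}\label{count}
\tau\big(PE_{S_B}([a,b])\big)\le C\,\sN([a-c,b+c]).
\end{equation}
No smallness, mixing, Fermi golden rule or non-resonance condition is imposed. The hypothesis covers all equilibrium states at positive temperature, all stationary processes and all ergodic surfaces. The coupling has to be bounded, except in Subsection \ref{sec:unb}. Potentials have to decay like a fixed power of $|x|$, which we have not optimized.

The proof has two parts. The equality of the ranges is a non-commutative version of Schwarzschild's capture theorem \cite[Section XI.2]{RS}. During a time $N$ a captured particle has access to only $o(N)$ states, whereas the incoming flux would fill a number of states proportional to $N$. Here we adapt the decomposition of Enss \cite{En} and Rosenblum's lemma \cite[Section XI.3]{RS}. A Kato--Rosenblum theorem for semifinite algebras is given in \cite{LSSW}; it concerns the so-called norm absolutely continuous subspaces and does not describe their complement.

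The second part excludes slow escape. Up to controllable terms, a solution without incoming and outgoing radiation is holomorphic in a half-plane of complex time. Since its norm is constant, it behaves like an inner function, whose phase is monotone. This bounds its kinetic energy \emph{at each instant} by finitely many local amplitudes, and \eqref{count} follows.

Section 2 introduces the reservoirs and the contacts. Section 3 contains the analysis of solutions without radiation. Capture is excluded in Section 4, and \eqref{AC}, \eqref{count} are proved in Section 5. Section 6 applies the result to heat baths, time-dependent potentials and surfaces. In Section 7 we return to the transport problem of \cite{BBMNP}.

\medskip
{\bf Notation.} Hilbert spaces are separable. An operator acting in one factor of a tensor product is identified with its product with the identity. We write $\cB$ and $\mathfrak S_\infty$ for bounded and compact operators, $E_T$ for the spectral measure of $T$, $\rightharpoonup$ for weak convergence, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Further, $\dR_+=(0,\infty)$ and $\dR_-=(-\infty,0]$. The class $C_0^2$ consists of the $C^2$-functions which vanish at infinity together with two derivatives. A \emph{cut-off} is a projection $\chi=E_T(\Delta)$ with a bounded interval $\Delta$.

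\section{Preliminaries}

\subsection{Reservoirs with a density of states}

\begin{definition}\label{dos}
Let $\cN\subseteq\cB(\gT)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $T=T^*$. We say that $\{\gT,T,\cN,\tau\}$ is a \emph{reservoir with a density of states} if $E_T(\Delta)\in\cN$ and $\sN(\Delta):=\tau(E_T(\Delta))<\infty$ for all bounded Borel sets $\Delta$.
\end{definition}

The operator $T$ need not be semibounded. A closed operator from $\mathfrak X\otimes\gT$ to $\mathfrak Y\otimes\gT$ is called \emph{affiliated} if it intertwines the actions of all unitaries of the commutant $\cN'$. The bounded affiliated operators in $\mathfrak X\otimes\gT$ form the algebra $\cB(\mathfrak X)\bar\otimes\cN$, whose trace $\Tr\otimes\tau$ is again denoted by $\tau$. For bounded affiliated $X$ one has $\tau(X^*X)=\tau(XX^*)$. If $Q,Q'$ are affiliated projections, the polar decomposition of $Q'XQ$ shows that
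\begin{equation}\label{compare}
Q'X\ \text{ is injective on }\ \ran Q\quad\Longrightarrow\quad\tau(Q)\le\tau(Q').
\end{equation}

\subsection{Point contacts and extended contacts}

A contact is specified by an auxiliary space $\cH$, a map $\Gamma$ from $\gH$ to $\cH$, and a bounded affiliated operator $B=B^*$ in $\cH\otimes\gT$. We consider two types.

For an \emph{extended contact} we take $\gH=\cH=L^2(\dR^d)$, $d\ge1$, and
\[
A_0=-\Delta,\qquad \Gamma=\langle x\rangle^{-14},\qquad S_B=S_0+\Gamma B\Gamma .
\]
This includes all potentials $V(x)=V(x)^*\in\cN$ with $\|V(x)\|\le C\langle x\rangle^{-28}$.

For a \emph{point contact} of $n$ leads we take $\gH=L^2(\dR_+,\dC^n)$ and $\cH=\dC^n$. Here $A$ is the minimal operator $-d^2/dx^2$, $A_0$ is its Neumann extension, and $S$ is the closure of $A\otimes I+I\otimes T$. If $\psi\in\dom S^*$ and $\chi$ is a cut-off, then $\chi\psi\in W^{2,2}(\dR_+,\cH\otimes\gT)$, with norm bounded by a multiple of the graph norm of $\psi$. We say that $\psi$ has boundary values $\psi(0),\psi'(0)\in\cH\otimes\gT$ if $(\chi\psi)(0)=\chi\psi(0)$ and $(\chi\psi)'(0)=\chi\psi'(0)$ for all cut-offs. We put $\Gamma\psi=\psi(0)$ and define $S_B$ as the restriction of $S^*$ to the elements which have boundary values and satisfy
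\begin{equation}\label{bc}
\psi'(0)=B\psi(0).
\end{equation}

\begin{lemma}\label{sa}
For a point contact $S_B$ is self-adjoint and affiliated, and $\Gamma$ is $S_B$-bounded.
\end{lemma}

\begin{proof}
Green's identity for $\chi\psi$, $\chi\phi$ shows in the limit $\chi\uparrow I$ that $S_B$ is symmetric. The boundary triplet $\{\dC^n,-f'(0),f(0)\}$ for $A^*$ has $\gamma$-field $\gamma(z)=iz^{-1/2}e^{i\sqrt zx}$ and Weyl function $m(z)=iz^{-1/2}$, where $\im\sqrt z>0$. We have $|m(z)|\le|\im z|^{-1/2}$ and $\|\gamma(z)\|^2=\im m(z)/\im z$. Hence $G(z)=\gamma(z-T)$ and $M(z)=m(z-T)$ are bounded for non-real $z$.

The element $(S_0-z)^{-1}\phi$ has boundary values $G(\bar z)^*\phi$ and $0$. The element $G(z)h\in\ker(S^*-z)$ has boundary values $M(z)h$ and $-h$. So for $|\im z|>\|B\|^2$ the vector
\[
\psi=(S_0-z)^{-1}\phi-G(z)\big(I+BM(z)\big)^{-1}BG(\bar z)^*\phi
\]
satisfies \eqref{bc} and $(S^*-z)\psi=\phi$. This Krein-type formula gives all assertions.
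\end{proof}

\subsection{Spectral representation of the particle}

\begin{lemma}\label{Z}
For both types of contacts one can identify $\gH$ with $L^2(\dR_+,\gk)$, where $\gk=\gk_0\oplus\dC^L$ and $L<\infty$, so that $A_0$ is multiplication by $\gl$ and $\Gamma f=\int Z(\gl)^*f(\gl)\,d\gl$ for $f$ of bounded support. The function
\[
Z(\gl)=\big(Z_0(\gl),\gl^{\alpha_1}Z_1(\gl),\dots,\gl^{\alpha_L}Z_L(\gl)\big):\cH\to\gk
\]
has the following properties.
\begin{enumerate}
\item[\rm(i)] Extended by zero, $Z_0$ belongs to $C^2_0(\dR,\mathfrak S_\infty(\cH,\gk_0))$.
\item[\rm(ii)] For $1\le j\le L$ one has $\alpha_j\ge-1/4$ and $Z_j\in C^4([0,\infty),\cB(\cH,\dC))$. The function $\gl^{\alpha_j}Z_j$ and its first two derivatives vanish at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point contact the cosine transform gives $\gk_0=\{0\}$, $L=n$ and $Z(\gl)=\pi^{-1/2}\gl^{-1/4}I$.

For an extended contact we use partial waves. In each of them $A_0$ is diagonalized by the Hankel transform of order $\nu=l+(d-2)/2$; for $d=1$ the orders are $\pm1/2$. Thus $Z(\gl)$ is the orthogonal sum of the functionals on $L^2(\dR_+,dr)$ with kernels
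\[
2^{-1/2}r^{1/2}\langle r\rangle^{-14}J_\nu(y),\qquad y=\sqrt\gl\,r,
\]
and $\partial_\gl=\frac12r^2y^{-1}\partial_y$. Let $\gk_0$ consist of the waves with $\nu>4$.

(i) The recurrence relations give
\[
y^{-1}J_\nu'=\frac{J_{\nu-2}+J_\nu}{4(\nu-1)}-\frac{J_\nu+J_{\nu+2}}{4(\nu+1)} .
\]
So for $k\le2$ the function $(y^{-1}\partial_y)^kJ_\nu$ is a combination, with bounded coefficients, of at most five Bessel functions of order at least $\nu-4>0$. These vanish at $0$ and at $\infty$, and their suprema tend to zero as $\nu\to\infty$, see \cite{La}. By dominated convergence each summand of $Z_0$ is in $C^2_0$, and the $C^2$-norms of the summands tend to zero.

(ii) For $\nu\le4$ put $\alpha_j=\nu/2$. The functions $(y^{-1}\partial_y)^k(y^{-\nu}J_\nu)=(-1)^ky^{-\nu-k}J_{\nu+k}$ are bounded. Hence the kernel of $Z_j$ and its first four $\gl$-derivatives are bounded by $C\langle r\rangle^{\nu+1/2+8-14}\in L^2$. The decay at infinity follows from $r^{1/2}J_\nu(y)=\gl^{-1/4}y^{1/2}J_\nu(y)$ and $|(y\partial_y)^k(y^{1/2}J_\nu)|\le C\langle y\rangle^k$.
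\end{proof}

We call the coordinates of $\dC^L$ the \emph{threshold channels}. The component of $f$ in the $j$-th of them is denoted by $f_j$.

\subsection{Wave operators, trajectories and sources}

\begin{lemma}\label{exist}
The wave operators \eqref{wave} exist. In the case of leads this remains true if $S_B$ is replaced by any self-adjoint extension of $S$.
\end{lemma}

\begin{proof}
Let $\phi=f\otimes\xi$ with $f\in C_c^\infty(\dR_+,\gk)$ and $\xi\in\dom T$. For an extended contact two integrations by parts give $\|\Gamma e^{-itA_0}f\|=O(t^{-2})$, and Cook's criterion applies. For leads let $\zeta(x)$ be smooth, zero near $0$, and one for $x\ge1$. Then $\zeta e^{-itS_0}\phi\in\dom S$. The derivative of $e^{itS_B}\zeta e^{-itS_0}\phi$ has norm $\|[A_0,\zeta]e^{-itA_0}f\|\,\|\xi\|=O(t^{-2})$, and $(1-\zeta)e^{-itS_0}\phi\to0$.
\end{proof}

The $W_\pm$ are affiliated isometries. The projections $P_\pm:=I-W_\pm W_\pm^*$ commute with $S_B$. We call $\psi$ \emph{radiationless} if $\psi\in\ran P_+\cap\ran P_-$.

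We say that $\psi$ has \emph{bounded energy} if $\psi\in\ran E_{S_B}([a,b])$ for some $a,b\in\dR$. For such $\psi$, and for all $\psi$ in the case of an extended contact, the \emph{trajectory} and the \emph{source}
\[
u(t)=e^{itT}e^{-itS_B}\psi,\qquad F(t)=e^{itT}B\Gamma e^{-itS_B}\psi
\]
are bounded continuous functions of $t$. Whenever $u$ and $F$ occur, $\psi$ is understood to be of this kind. They satisfy $i\dot u=\gl u+Z(\gl)F$ on bounded $\gl$-intervals, that is,
\begin{equation}\label{duh}
e^{is\gl}u(s,\gl)-e^{it\gl}u(t,\gl)=-iZ(\gl)\int_t^se^{ir\gl}F(r)\,dr .
\end{equation}
For a point contact this is the cosine transform of $i\chi\dot u=-(\chi u)''$, $(\chi u)'(0)=\chi F$. Since $e^{it\gl}u(t)=e^{itS_0}e^{-itS_B}\psi\rightharpoonup W_\pm^*\psi$, we have
\begin{equation}\label{weak}
\psi\in\ran P_\pm\quad\Longleftrightarrow\quad e^{it\gl}u(t)\rightharpoonup0\quad\text{as }t\to\pm\infty .
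\end{equation}

For a bounded continuous vector function $f$ on $\dR$, let $\spec f$ be the support of the distribution $\gl\mapsto\int e^{it\gl}f(t)\,dt$. We use two standard facts. First, if $\spec f\subseteq\dR_-$, then the Poisson integral of $f$ is holomorphic in the upper half-plane. Second, for compact $\Delta$ and closed $\Delta'$,
\begin{equation}\label{arv}
\psi\in\ran E_{S_B}(\Delta)\quad\Longrightarrow\quad\spec\big(E_T(\Delta')u\big)\subseteq\Delta-\Delta' .
\end{equation}
The latter is seen by expanding $(e^{-itS_B}\psi,e^{-itT}E_T(\Delta')\phi)$ in an orthonormal basis.

\section{Trajectories without radiation}

The arguments of this section use only \eqref{duh}, \eqref{weak} and Lemma \ref{Z}. All constants are independent of $T$ and $B$. We set
\[
\mu_s(dt)=\frac{s\,dt}{\pi(s^2+t^2)},\qquad\mu=\mu_1,\qquad[F]=\Big(\int\|F\|^2d\mu\Big)^{1/2}.
\]
Fix $\vartheta\in C^\infty(\dR,[0,1])$ equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Let $p$ be the projection of $\gk$ onto $\dC^L$. For $0<\eps\le1/2$ the multiplication operator
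\[
g_\eps=I-\vartheta(\gl/\eps)\,p
\]
removes the low energies from the threshold channels.

\begin{lemma}\label{enss}
For each $\eps$ there is a compact operator $K_\eps:L^2(\dR,\mu;\cH)\to\gH$, independent of $T$ and $B$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $\psi\in\ran P_+$, then $\|g_\eps u(t)-K_\eps F_t\|\to0$ as $t\to+\infty$, where $F_t(r)=\one_{r>-t}F(t+r)$.
\item[\rm(ii)] If $\psi$ is radiationless, then $g_\eps\psi=K_\eps F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend all functions of $\gl$ by zero to $\dR$. By Lemma \ref{Z}, $Y=g_\eps Z$ belongs to $C_0^2(\dR,\mathfrak S_\infty)$. For compactly supported $\Phi$ put $(\mathcal Y\Phi)(\gl)=Y(\gl)\int e^{ir\gl}\Phi(r)\,dr$. Let $\Theta_\pm$ be the orthogonal projections in $L^2(\dR,\gk)$ onto the Hardy spaces of functions $\int_{\pm r>0}e^{ir\gl}\phi(r)\,dr$. Define
\[
K=i\Theta_-\mathcal Y\one_{r>0}-i\Theta_+\mathcal Y\one_{r<0}.
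\]

We claim that $K$ is compact on $L^2(\dR,\mu;\cH)$. Each $\mathcal Y\one_{[k,k+1]}$ is compact, because $Y$ is a uniform limit of functions for which this operator is Hilbert--Schmidt. Let $\rho$ be an even Schwartz function with integral one and Fourier transform supported in $[-1,1]$. For $k\ge1$ let $Y_k$ be the convolution of $Y$ with $k\rho(k\,\cdot)$. Then $\|Y-Y_k\|_\infty\le Ck^{-2}$, and $Y_k(\gl)\int_k^{k+1}e^{ir\gl}\Phi(r)\,dr$ lies in $\ran\Theta_+$. Consequently
\[
\|\Theta_-\mathcal Y\one_{[k,k+1]}\Phi\|\le Ck^{-2}\|\one_{[k,k+1]}\Phi\|_{L^2(dr)}\le C'k^{-1}[\one_{[k,k+1]}\Phi].
\]
By the Cauchy--Schwarz inequality the sum over $k$ converges in operator norm. The second term of $K$ is treated in the same way, and the claim follows.

Formula \eqref{duh} gives
\[
g_\eps u(t)=e^{i(s-t)\gl}g_\eps u(s)+iY(\gl)\int_0^{s-t}e^{ir\gl}F(t+r)\,dr .
\]
Apply $\Theta_-$ and let $s\to+\infty$, using \eqref{weak}. Then apply $\Theta_+$ with $s=0$. The sum of the results is
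\[
g_\eps u(t)=KF_t+\Theta_+e^{-it\gl}g_\eps\psi,\qquad t\ge0,
\]
and the last term tends to zero. If $\psi$ is radiationless, we take $t=0$ and let $s\to-\infty$ in the second step. So (i) and (ii) hold with $K_\eps=\one_{\gl>0}K$.
\end{proof}

We turn to the threshold channels. Let $\psi$ be radiationless, and let $a\in C_c^\infty(\dR_+)$. Integrating the $j$-th component of \eqref{duh} against $a(\gl)\gl^{-\alpha_j}$ and letting $s\to+\infty$, $t\to-\infty$, we get
\begin{equation}\label{shell}
\int_\dR\Big(\int a(\gl)e^{it\gl}Z_j(\gl)\,d\gl\Big)F(t)\,dt=0,\qquad1\le j\le L .
\end{equation}

\begin{lemma}\label{neg}
Let $\Delta=(0,1)$ or $\Delta=\dR_+$, and let $\alpha\ge-1/4$. Suppose that $v:\dR\to L^2(\Delta,\gT)$ and $f:\dR\to\gT$ are bounded and continuous, that $i\dot v=\gl v+\gl^\alpha f$ on bounded $\gl$-intervals, and that $e^{it\gl}v(t)\rightharpoonup0$ as $t\to+\infty$. If $\spec f\subseteq\dR_-$, then $\spec v\subseteq\dR_-$.
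\end{lemma}

\begin{proof}
For $a\in C_c^\infty(\dR_+)$ put $\check a(s)=\int a(\gl)e^{is\gl}d\gl$ and $v_a(t)=\int\check a(s)v(t+s)\,ds$. The same average of $f$ vanishes, so $e^{it\gl}v_a(t)=v_a(0)$ for all $t$. By dominated convergence the left-hand side tends weakly to zero. Hence $v_a(0)=0$.
\end{proof}

\begin{lemma}\label{thr}
Let $\psi$ be radiationless, and put
\begin{equation}\label{ell}
\ell=\psi-e^{-A_0}\int u\,d\mu .
\end{equation}
Then $\ell_j(\gl)=\gl^{\alpha_j}q_j(\gl)$ for $0<\gl<1$ and $1\le j\le L$, where $\|q_j\|_{C^1([0,1],\gT)}\le C[F]$.
\end{lemma}

\begin{proof}
(i) We first make the source independent of $\gl$. Extend $\vartheta Z_j$ from $[0,\infty)$ to a function $z\in C^4_c(\dR,\cB(\cH,\dC))$, and write $z(\gl)=\int e^{is\gl}k(s)\,ds$. Since $\cB(\cH,\dC)$ is a Hilbert space, Plancherel's theorem gives $\langle s\rangle^4k\in L^2$, so that $\langle s\rangle^3k\in L^1$. Define
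\[
f(t)=\int k(s)F(t-s)\,ds,\qquad
w(t,\gl)=-i\int k(s)\int_0^se^{i(s-\sigma)\gl}F(t-\sigma)\,d\sigma\,ds .
\]
Taking $t-\sigma$ as the inner variable and differentiating, one finds $i\dot w=\gl w+z(\gl)F-f$. Therefore $v=u_j-\gl^{\alpha_j}w$ satisfies
\begin{equation}\label{veq}
i\dot v=\gl v+\gl^{\alpha_j}f,\qquad0<\gl<1 .
\end{equation}
The functions $w$ and $\partial_\gl w$ are bounded. An integration by parts in $\gl$ and \eqref{weak} thus give $e^{it\gl}v(t)\rightharpoonup0$. Identity \eqref{shell}, with $\vartheta a$ in place of $a$, says that $\int\check a(t)f(t)\,dt=0$. So $\spec f\subseteq\dR_-$, and Lemma \ref{neg} yields $\spec v\subseteq\dR_-$.

(ii) The Poisson integrals of $v$ and $f$ are holomorphic and satisfy \eqref{veq}. On the imaginary axis this reads
\[
\frac d{ds}\Big(e^{-s\gl}\int v\,d\mu_s\Big)=e^{-s\gl}\gl^{\alpha_j}\int f\,d\mu_s .
\]
Integration over $0<s<1$ gives $\ell_j=\gl^{\alpha_j}q_j$ with
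\[
q_j(\gl)=w(0,\gl)-e^{-\gl}\int w(t,\gl)\,\mu(dt)-\int_0^1e^{-s\gl}\int f\,d\mu_s\,ds .
\]

(iii) We have $[F(\cdot-\sigma)]\le\sqrt2\langle\sigma\rangle[F]$ and $\int_{-|s|}^{|s|}\|F\|\,dt\le C\langle s\rangle^{3/2}[F]$. Hence
\[
[f]+\sum_{m=0,1}\big(\|\partial_\gl^mw(0,\gl)\|+[\partial_\gl^mw(\cdot,\gl)]\big)\le C[F]\int\langle s\rangle^3\|k(s)\|\,ds .
\]
Finally, $\mu_s\le s^{-1}\mu$ for $s\le1$, so $\|\int f\,d\mu_s\|\le s^{-1/2}[f]$. These estimates give the bound on $q_j$.
\end{proof}

\section{Unitarity of the scattering operator}

We first count the states which are accessible to a particle that never becomes free.

\begin{lemma}\label{few}
Let $\psi\in\ran P_+$ have bounded energy, and let $\delta>0$. For all sufficiently large $N$ there is an affiliated projection $Q_N$ such that
\[
\tau(Q_N)\le\delta N,\qquad\|Q_Ne^{-itS_B}\psi\|\ge\tfrac12\|\psi\|\quad\text{for }\ N/2\le t\le N .
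\]
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$.

(i) We show that there is a cut-off $\chi$ with $\|(I-\chi)u(t)\|\le1/5$ for large $t$. By compactness $\|\one_{\gl>\Lambda}K_{1/2}\|\to0$ as $\Lambda\to\infty$. So Lemma \ref{enss}(i) provides $\Lambda\ge1$ with $\|\one_{\gl>\Lambda}u(t)\|\le1/10$ for large $t$. By \eqref{duh} the derivative of $\one_{\gl\le\Lambda}u$ is bounded. On the other hand, for every cut-off $\chi'$,
\[
i\chi'\dot u=-T\chi'u+\chi'e^{itT}e^{-itS_B}S_B\psi .
\]
Hence $\sup_t\|T\one_{\gl\le\Lambda}u(t)\|<\infty$, and a sufficiently large $\chi$ has the required property.

(ii) Choose $\eps$ with $\|(I-g_\eps)\psi\|\le1/10$ and $(12L+1)\eps\,\tau(\chi)\le\delta$. By Lemma \ref{enss}(i) there is a finite-dimensional $\gH'\subset\gH$ such that $g_\eps u(t)$ is within distance $1/10$ of $\gH'\otimes\gT$ for large $t$. By \eqref{duh} the vector $(I-g_\eps)(u(t)-e^{-itA_0}\psi)$ has the components
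\begin{equation}\label{low}
-i\vartheta(\gl/\eps)\gl^{\alpha_j}Z_j(\gl)\int_0^te^{-ir\gl}F(t-r)\,dr,\qquad1\le j\le L .
\end{equation}
Let $0\le t\le N$ and $m=\lceil6\eps N\rceil$. Since $|r\gl|\le2\eps N$, the function $e^{-ir\gl}$ differs from its Taylor polynomial of degree $m-1$ by at most $(2\eps N)^m/m!\le(e/3)^m$. By Jackson's theorem, $Z_j$ is approximated on $[0,1]$ by a polynomial of degree $m$ with error $O(m^{-2})$. So \eqref{low} is within distance $O(Nm^{-2})=o(1)$ of $\gH_N\otimes\gT$, where $\gH_N$ is spanned by the functions $\vartheta(\gl/\eps)\gl^{\alpha_j+k}$, $0\le k\le2m$, in the respective channels.

Let $\Pi_N$ be the projection onto $\gH'+\gH_N$. For large $N$ its rank is at most $(12L+1)\eps N$, and $\|(I-\Pi_N)u(t)\|\le3/10$ for $N/2\le t\le N$. The projection $Q_N=\Pi_N\otimes\chi$ commutes with $T$ and has the asserted properties.
\end{proof}

\begin{theorem}\label{capture}
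For a point contact or an extended contact to a reservoir with a density of states one has $\ran W_+=\ran W_-$.
\end{theorem}

\begin{proof}
Let $f\in C_c^\infty(\dR_+,\gk)$ and let $\chi$ be a cut-off. Define affiliated operators $X_t:\gT\to\gK$ by
\[
X_t\xi=P_+W_-\big(e^{-itA_0}f\otimes\chi\xi\big).
\]
The intertwining property gives $X_t=e^{-itS_B}X_0e^{itT}$. By Plancherel's theorem,
\[
\int|(h,e^{-itA_0}f)|^2dt\le c_f\|h\|^2,\qquad h\in\gH,
\]
with $c_f=2\pi\sup_\gl\|f(\gl)\|^2$. Hence $\int X_tX_t^*dt\le c_fI$. For every affiliated projection $Q$ of finite trace it follows that
\begin{equation}\label{ros}
\int\tau\big(X_0^*e^{itS_B}Qe^{-itS_B}X_0\big)dt=\int\tau(X_t^*QX_t)\,dt=\int\tau(QX_tX_t^*Q)\,dt\le c_f\,\tau(Q).
\end{equation}

On $\chi\cN\chi$ the trace is a normal positive functional. It therefore has the form $\sum_k(\,\cdot\,\xi_k,\xi_k)$ with $\xi_k\in\chi\gT$. Suppose that $X_0\ne0$. Since $\tau$ is faithful, $\psi=X_0\xi_k\neq0$ for some $k$. This vector lies in $\ran P_+$ and has bounded energy, and by \eqref{ros}
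\[
\int\|Qe^{-itS_B}\psi\|^2dt\le c_f\,\tau(Q).
\]
Inserting the projection $Q_N$ of Lemma \ref{few} we get $N\|\psi\|^2/8\le c_f\delta N$, which is false for small $\delta$. So $X_0=0$ for all $f$ and $\chi$, that is, $P_+W_-=0$. Reversing the direction of time in Lemmas \ref{enss}(i) and \ref{few} gives $P_-W_+=0$.
\end{proof}

From now on we write $P=P_+=P_-$. All vectors in $\ran P$ are radiationless.

\section{Bound states and completeness}

\subsection{Point contacts}

\begin{proposition}\label{point}
For a point contact with $B\ge-\kappa$, $\kappa\ge0$, one has
\[
\tau\big(PE_{S_B}([a,b])\big)\le n\,\sN([a,b+\kappa^2]).
\]
If $B\ge0$, then $P=0$.
\end{proposition}

\begin{proof}
Let $Q=PE_{S_B}([a,b])$ and $\psi\in\ran Q$. The $Z_j$ are constant multiples of the coordinate functionals, so \eqref{shell} means that $\spec F\subseteq\dR_-$. By Lemma \ref{neg}, $\spec u\subseteq\dR_-$.

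The same holds for the trajectory $u_\sigma$ of $\psi_\sigma=E_{S_B}([\sigma,b])\psi$, $a\le\sigma\le b$. By \eqref{arv} the function $E_T((-\infty,\sigma-\delta])u_\sigma$ has its spectrum in $[\delta,\infty)$, so it vanishes for each $\delta>0$. Thus $\psi_\sigma\in\ran E_T([\sigma,\infty))$. In particular $\psi\in\ran E_T([a,\infty))$. Since $\|\psi_\sigma\|^2=(\psi,\psi_\sigma)$, we obtain
\[
\|E_{S_B}([\sigma,b])\psi\|^2\le\|E_T([\sigma,\infty))\psi\|^2 .
\]
Integration over $a\le\sigma\le b$ gives $(S_B\psi,\psi)\le(\min(T,b)\psi,\psi)$.

For every cut-off $\chi$ an integration by parts yields
\[
(S_B\psi,\chi\psi)=\|\chi\psi'\|^2+(T\chi\psi,\psi)+(B\psi(0),\chi\psi(0)).
\]
Letting $\chi\uparrow I$ we arrive at
\begin{equation}\label{energy}
\|\psi'\|^2+\|(T-b)_+^{1/2}\psi\|^2\le\kappa\|\psi(0)\|^2 .
\end{equation}
For $\kappa=0$ this already gives $\psi=0$. In general we apply the inequality $k|f(0)|^2\le\|f'\|^2+k^2\|f\|^2$ in a spectral representation of $T$ and find
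\[
\|(T-b)_+^{1/4}\psi(0)\|^2\le\kappa\|\psi(0)\|^2 .
\]
Suppose that $E_T([a,b+\kappa^2])\psi(0)=0$. Then $\psi(0)\in\ran E_T((b+\kappa^2,\infty))$, and the last inequality forces $\psi(0)=0$. By \eqref{energy}, $\psi=0$. Hence $E_T([a,b+\kappa^2])\Gamma$ is injective on $\ran Q$, and \eqref{compare} applies with $X=\Gamma Q$.
\end{proof}

The bound is attained if $B=-\kappa<0$, $T$ is bounded below and $a\le\inf\sigma(T)-\kappa^2$.

\subsection{Extended contacts}

For an extended contact the trajectory is no longer holomorphic in time. The following estimate replaces \eqref{energy}. Put
\[
\cE(\psi)^2=\big((I-e^{-2A_0})\psi,\psi\big)+\int\|u(t)-e^{-A_0}\psi\|^2\mu(dt).
\]
Note that $\cE(\psi)=0$ only for $\psi=0$.

\begin{proposition}\label{ext}
For an extended contact there are a finite-rank projection $\Pi$ in $\gH$ and constants $C,c$, all depending only on $d$ and an upper bound for $\|B\|$, such that the following holds.
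\begin{enumerate}
\item[\rm(i)] Every radiationless $\psi$ satisfies $\cE(\psi)+[F]\le C\|\Pi\psi\|$.
\item[\rm(ii)] $\tau\big(PE_{S_B}([a,b])\big)\le\operatorname{rank}\Pi\cdot\sN([a-c,b+c])$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\cE=\cE(\psi)$, and let $\ell$ be given by \eqref{ell}. Expanding the square and using $\|u(t)\|=\|\psi\|$, we obtain the basic identity
\begin{equation}\label{ident}
\cE^2=2\re(\ell,\psi).
\end{equation}
Further, $\ell=(I-e^{-2A_0})\psi-e^{-A_0}\int(u-e^{-A_0}\psi)\,d\mu$, and $1-e^{-2\gl}\ge\frac12\min(\gl,1)$. Hence
\begin{equation}\label{easy}
\|\ell\|\le2\cE,\qquad\int_0^\infty\min(\gl,1)\|\psi(\gl)\|^2d\gl\le2\cE^2 .
\end{equation}
Below $\Pi_1,\Pi_2,\Pi_3$ are finite-rank projections in $\gH$ which do not depend on $\psi$. They may depend on $\eps$, but the constants $C$ do not.

We first estimate the source. Clearly $[F]\le\|B\|(\cE+\|\Gamma e^{-A_0}\psi\|)$. For $\gl\le1$ Lemma \ref{Z} gives
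\[
\Big\|e^{-\gl}Z(\gl)^*\psi(\gl)-\sum_{j=1}^L\gl^{\alpha_j}Z_j(0)^*\psi_j(\gl)\Big\|\le C\gl^{1/2}\|\psi(\gl)\| .
\]
Let $\Pi_1$ project onto the span of the functions $\gl^{\alpha_j}\one_{\gl<1}$ in the threshold channels. In view of \eqref{easy} and $\|\Gamma\|=1$,
\begin{equation}\label{source}
[F]\le C(\cE+\|\Pi_1\psi\|).
\end{equation}

Next we split the right-hand side of \eqref{ident}. By Lemma \ref{thr},
\[
(\ell,(I-g_\eps)\psi)=\sum_{j=1}^L\int_0^{2\eps}\vartheta(\gl/\eps)\gl^{\alpha_j}\big(q_j(\gl),\psi_j(\gl)\big)d\gl .
\]
Replacing $q_j(\gl)$ by $q_j(0)$ changes this by at most $C[F]\int_0^{2\eps}\gl^{1/2}\|\psi(\gl)\|d\gl$. If $\Pi_2$ projects onto the span of the functions $\vartheta(\gl/\eps)\gl^{\alpha_j}$ in the threshold channels, we get
\[
|(\ell,(I-g_\eps)\psi)|\le C[F]\big(\eps^{1/2}\cE+\|\Pi_2\psi\|\big).
\]
For the other part choose a finite-rank projection $\Pi'$ with $\|(I-\Pi')K_\eps\|\le\eps^{1/2}$, and let $\Pi_3$ project onto $\ran(g_\eps\Pi')$. Lemma \ref{enss}(ii) and \eqref{easy} give
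\[
|(\ell,g_\eps\psi)|\le2\cE\big(\eps^{1/2}[F]+\|\Pi_3\psi\|\big).
\]
Let $\Pi$ project onto the sum of the ranges of $\Pi_1,\Pi_2,\Pi_3$. Together with \eqref{ident} and \eqref{source} the last two estimates imply
\[
\cE^2\le C\eps^{1/2}\cE^2+C\big(\cE+\|\Pi\psi\|\big)\|\Pi\psi\| .
\]
Fixing $\eps$ with $C\eps^{1/2}\le1/2$ proves (i).

(ii) Let $\psi\in\ran PE_{S_B}([a,b])$. By \eqref{duh},
\[
\|\Pi(u(t)-\psi)\|\le\|\Pi D_t\|\,\cE+C|t|^{1/2}\langle t\rangle[F],\qquad D_t=\frac{e^{-itA_0}-I}{(I-e^{-2A_0})^{1/2}} .
\]
Here $\|D_t\|\le C\langle t\rangle$, and $D_t^*\to0$ strongly as $t\to0$. As $\Pi$ has finite rank, (i) shows that $\|\Pi(u(t)-\psi)\|\le h(t)\|\Pi\psi\|$ with a fixed polynomially bounded function $h$ such that $h(t)\to0$ as $t\to0$.

Let $\rho$ be a Schwartz function with integral one and Fourier transform supported in $(-1,1)$. Choose $c$ so large that $\int|\rho(t)|h(t/c)\,dt\le1/2$, and put $\chi=E_T([a-c,b+c])$. By \eqref{arv}, $(I-\chi)\int\rho(t)u(t/c)\,dt=0$. Therefore
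\[
\|\Pi(I-\chi)\psi\|\le\int|\rho(t)|\,\|\Pi(u(t/c)-\psi)\|\,dt\le\tfrac12\|\Pi\psi\| .
\]
If $\Pi\chi\psi=0$, then $\Pi\psi=0$, and $\psi=0$ by (i). Now \eqref{compare} gives (ii).
\end{proof}

\subsection{Asymptotic completeness}

\begin{theorem}\label{main}
Let $S_B$ describe a point contact or an extended contact to a reservoir with a density of states. Then:
\begin{enumerate}
\item[\rm(i)] The wave operators \eqref{wave} exist and have the same range. The scattering operator $\Sigma=W_+^*W_-$ is unitary.
\item[\rm(ii)] The orthogonal complement of this range is the space $\gK_b$ defined in \eqref{bound}.
\item[\rm(iii)] The projection $P$ onto $\gK_b$ satisfies \eqref{count}, with constants depending only on $\|B\|$ and on $n$ or $d$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemma \ref{exist}, Theorem \ref{capture} and Propositions \ref{point} and \ref{ext}, it remains to show that $\ran P=\gK_b$. Since $\one_{|x|\le R}e^{-itS_0}\to0$ strongly, $\gK_b$ is orthogonal to $\ran W_\pm$.

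Conversely, let $Q=PE_{S_B}([a,b])$ and $\psi\in\ran Q$. We know that $\tau(Q)<\infty$. On $Q(\cB(\gH)\bar\otimes\cN)Q$ the functional $(\,\cdot\,\psi,\psi)$ has a positive integrable density with respect to $\tau$. Truncating this density we find, for each $\delta>0$, a constant $C_\delta$ such that
\[
(X\psi,\psi)\le C_\delta\,\tau(X)+\delta\qquad\text{for all affiliated }X\text{ with }0\le X\le Q .
\]
The choice $X=e^{itS_B}Q\one_{|x|>R}Qe^{-itS_B}$ gives
\[
\sup_t\|\one_{|x|>R}e^{-itS_B}\psi\|^2\le C_\delta\,\tau(Q\one_{|x|>R}Q)+\delta .
\]
By normality the trace on the right tends to zero as $R\to\infty$. So $\psi\in\gK_b$. As $\gK_b$ is closed, $\ran P\subseteq\gK_b$.
\end{proof}

\begin{remark}
The hypothesis on the reservoir cannot be dropped. Let $\gT=L^2(\dR,ds)$ and $T=-i\,d/ds$. Take the coupling $V(x)\one_{s>0}$, where $V$ is a compactly supported potential well with a bound state. It describes a well which is switched on at some time and stays on. Then $W_-$ is unitary and $W_+$ is not.
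\end{remark}

\subsection{Unbounded boundary operators}\label{sec:unb}

The Jaynes--Cummings operator, used as the boundary operator in \cite{BBMNP}, is only semibounded. The next statement includes this case.

\begin{proposition}
Let the reservoir have a density of states, and let $T$ be bounded below. Let $B=B^*\ge-\kappa$, $\kappa\ge0$, be a possibly unbounded affiliated operator in $\dC^n\otimes\gT$. Define $S_B$ by the closed form
\[
\|\psi'\|^2+T[\psi]+B[\psi(0)],
\]
where $T[\,\cdot\,]$ and $B[\,\cdot\,]$ are the forms of $T$ and $B$. Then Proposition \ref{point} and Theorem \ref{main}{\rm(i), (ii)} remain valid.
\end{proposition}

\begin{proof}
The operator $S_B$ is an affiliated self-adjoint extension of $S$, so Lemma \ref{exist} applies. Let $\psi$ have bounded energy. For each cut-off $\chi$ the function $\chi u$ satisfies \eqref{duh} with the bounded continuous source $(\chi u(t))'(0)$. Hence Lemma \ref{enss}, \eqref{shell} and Lemma \ref{neg} apply to $\chi u$.

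Step (i) in the proof of Lemma \ref{few} now follows from $S_B\ge T-\kappa^2$. Step (ii) is applied to $\chi u$. This gives Theorem \ref{capture}. In Proposition \ref{point} we obtain $\spec(\chi u)\subseteq\dR_-$ for all $\chi$, and so $\spec u\subseteq\dR_-$. The inequality $(S_B\psi,\psi)\le(\min(T,b)\psi,\psi)$ follows as before, and the definition of the form turns it into \eqref{energy}. The operator $\Gamma Q$ is bounded, and the remaining arguments are unchanged.
\end{proof}

\section{Examples}

\subsection{Reservoirs in thermal equilibrium}

Let $\cM\subseteq\cB(\gT)$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and let $\beta\ge0$. We call $\{\gT,T,\cM,\Omega\}$ a \emph{heat bath} at inverse temperature $\beta$ if $T\Omega=0$, $e^{itT}\cM e^{-itT}=\cM$, and $e^{-\beta T}$ is the modular operator of $\Omega$. Every KMS state of a $C^*$- or $W^*$-dynamical system gives such data in its GNS representation, $T$ being the Liouvillean. Examples are free or interacting Fermi and Bose gases and quantum spin systems, in any phase.

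The algebra $\cM$ is usually of type III and has no trace. The trace is supplied by Takesaki's crossed product \cite[Chapters X and XII]{Ta}, which we write in the explicit form used in \cite{Wi}. Put
\[
\widetilde\gT=L^2(\dR,d\sigma;\gT),\qquad\widetilde T=T+\sigma .
\]
The algebra $\cN$ generated by $\cM$ and the $e^{it\widetilde T}$ is the crossed product of $\cM$ by its dynamics. Its elements are operator functions $X(\sigma)$. The dual weight $X\mapsto\int(X(\sigma)\Omega,\Omega)\,d\sigma$ is faithful, normal and semifinite, and its modular group is implemented by $e^{-i\beta t\widetilde T}\in\cN$. By the Pedersen--Takesaki theorem,
\begin{equation}\label{trace}
\tau(X)=\int_\dR e^{\beta\sigma}\big(X(\sigma)\Omega,\Omega\big)\,d\sigma
\end{equation}
is a faithful normal semifinite trace on $\cN$. Thus $\widetilde T$ has the density of states $\sN(d\sigma)=e^{\beta\sigma}d\sigma$.

\begin{theorem}\label{thermal}
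For an arbitrary heat bath and a point contact or an extended contact with $B=B^*\in\cB(\cH)\bar\otimes\cM$, the wave operators exist and \eqref{AC} holds.
\end{theorem}

\begin{proof}
Theorem \ref{main} applies to the reservoir $\{\widetilde\gT,\widetilde T,\cN,\tau\}$ with the same $B$. The corresponding Hamiltonians are $S_0+\sigma$ and $S_B+\sigma$. Hence the wave operators are $W_\pm\otimes I$. For a unit vector $\varphi\in L^2(\dR)$, the vector $\psi\otimes\varphi$ has the property in \eqref{bound} exactly when $\psi$ has it.
\end{proof}

\subsection{Potentials with stationary time dependence}

Let $\theta_t$ be a measurable measure-preserving flow on a standard probability space $(\Xi,\mathbb P)$. Let $V$ be a real measurable function on $\Xi\times\dR^d$ with $|V(\omega,x)|\le v_0\langle x\rangle^{-28}$. Denote by $U_\omega(t)$ the propagator from time $0$ to time $t$ of
\[
i\partial_t\phi=-\Delta\phi+V(\theta_t\omega,x)\phi .
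\]
Linear flows on tori give quasi-periodic potentials with arbitrary frequencies. Almost periodic and stationary random potentials are included as well. By Cook's criterion the limits $W_\pm(\omega)=\slim_{t\to\pm\infty}U_\omega(t)^*e^{it\Delta}$ exist for every $\omega$.

\begin{theorem}\label{quasi}
For every $d\ge1$ and almost every $\omega$ the following holds.
\begin{enumerate}
\item[\rm(i)] $\ran W_+(\omega)=\ran W_-(\omega)$.
\item[\rm(ii)] The codimension of this range is finite. It is bounded by a constant depending only on $d$ and $v_0$.
\item[\rm(iii)] Every $\phi$ orthogonal to this range satisfies
\[
\lim_{R\to\infty}\ \limsup_{t\to\infty}\frac1{2t}\int_{-t}^t\|\one_{|x|>R}U_\omega(s)\phi\|^2ds=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\gT=L^2(\Xi)$, $\cM=L^\infty(\Xi)$, $\Omega=1$ and $e^{itT}\xi=\xi\circ\theta_t$. This is a heat bath with $\beta=0$. Let $B=\langle x\rangle^{28}V$. The Dyson series shows that $e^{itT}e^{-itS_B}$ is the direct integral of the $U_\omega(t)$. So $W_\pm$ is the direct integral of the $W_\pm(\omega)$, and (i) follows from Theorem \ref{thermal}.

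Put $P(\omega)=I-W_+(\omega)W_+(\omega)^*$. The proof of Proposition \ref{ext}(i) makes no use of the trace, and it gives $\ran P\cap\ker\Pi=\{0\}$. The projection onto this intersection is $\slim_k(P(I-\Pi))^k$ and can be computed fibrewise. Hence $\Pi$ is injective on $\ran P(\omega)$ almost surely, which proves (ii).

Finally, $U_\omega(s)P(\omega)U_\omega(s)^*=P(\theta_s\omega)$. So the integrand in (iii) is at most $\|\phi\|^2h_R(\theta_s\omega)$, where $h_R(\omega)=\Tr(\one_{|x|>R}P(\omega))$. By (ii) the $h_R$ are uniformly bounded and decrease to zero. Birkhoff's theorem and monotone convergence for conditional expectations give (iii).
\end{proof}

\subsection{Ergodic surfaces}

Now let $\theta_y$, $y\in\dR^m$, be a measurable ergodic measure-preserving action on $(\Xi,\mathbb P)$, and let $V$ be as above. In $L^2(\dR^d_x\times\dR^m_y)$ consider
\[
H_\omega=-\Delta_x-\Delta_y+V(\theta_y\omega,x).
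\]
Models which are ergodic under $\mathbb Z^m$ are brought into this form by a random shift.

\begin{corollary}
Almost surely the two wave operators of the pair $\{H_\omega,-\Delta\}$ have the same range. The projection $P_\omega$ onto its orthogonal complement satisfies
\[
\lim_{R\to\infty}\ \sup_{t\in\dR}\ \mathbb E\,\|\one_{|x|>R}e^{-itH_\omega}P_\omega\phi\|^2=0,\qquad\phi\in L^2(\dR^{d+m}).
\]
For $b\ge0$ the trace per unit area of $P_\omega E_{H_\omega}((-\infty,b])$ is at most $C(1+b)^{m/2}$.
\end{corollary}

\begin{proof}
Take $\gT=L^2(\Xi\times\dR^m)$ and $T=-\Delta_y$. Let $\cN$ be the algebra of covariant random operators and $\tau$ the trace per unit volume, see \cite{LPV}. Then $\sN((-\infty,b])=c_mb_+^{m/2}$. For $B=\langle x\rangle^{28}V(\theta_y\omega,x)$ the operator $S_B$ is the direct integral of the $H_\omega$. The wave operators exist in each fibre by Lemma \ref{exist}, and Theorem \ref{main} gives the result.
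\end{proof}

\section{Electronic transport through a dot in a heat bath}

Consider a point contact of $n$ leads, with $B\in\cB(\dC^n)\otimes\cM$, to a heat bath with $\beta>0$. As in \cite{BBMNP}, the boundary operator describes the dot. For instance, photon-assisted tunnelling between two leads is modelled by
\[
B=\begin{pmatrix}b_1&\gamma e^{i\Phi}\\ \bar\gamma e^{-i\Phi}&b_2\end{pmatrix},\qquad b_1,b_2\in\dR,\quad\gamma\in\dC,
\]
where $\Phi$ is a field operator of the thermal radiation.

Extend $\psi\in\gK=L^2(\dR_+,\dC^n\otimes\gT)$ by zero, and put $(\mathcal V\psi)(\gl)=\psi(\gl-T)$; the shift is performed in a spectral representation of $T$. The isometry $\mathcal V$ is affiliated. It turns $S_0$ into multiplication by $\gl$ and $A_0$ into $\gl-T$. By Theorem \ref{thermal} the scattering operator becomes multiplication by \emph{unitary} operators $\Sigma(\gl)=(\Sigma_{jk}(\gl))$ in $\dC^n\otimes E_T((-\infty,\gl))\gT$. Since $T\Omega=0$, the quantity
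\[
w_{jk}(\Delta|\gl)=\|\one_\Delta(\gl-T)\Sigma_{jk}(\gl)\Omega\|^2,\qquad\Delta\subseteq\dR_+,\quad\gl>0,
\]
is the probability that an electron arriving in lead $k$ with energy $\gl$ leaves through lead $j$ with energy in $\Delta$.

\begin{proposition}\label{sum}
For almost every $\gl>0$ and every Borel set $\Delta\subseteq\dR_+$,
\[
\sum_{j=1}^nw_{jk}(\dR_+|\gl)=1,\qquad
\sum_{k=1}^n\int_0^\infty e^{-\beta\gl}w_{jk}(\Delta|\gl)\,d\gl=\int_\Delta e^{-\beta\gl}d\gl .
\]
\end{proposition}

\begin{proof}
The first identity holds because $\Sigma(\gl)$ is an isometry. For the second we pass to $\{\widetilde\gT,\widetilde T\}$. There the scattering matrix $\widetilde\Sigma(\gl)$ is the operator function $\sigma\mapsto\Sigma(\gl-\sigma)$. The scattering operator is affiliated and $\cN'$ is countably generated, so the entries of $\widetilde\Sigma(\gl)$ lie in $\cN$ for almost every $\gl$. Fix such a value $\gl_0$, and put $X_k=\one_\Delta(\gl_0-\widetilde T)\widetilde\Sigma_{jk}(\gl_0)$. Unitarity gives $\sum_kX_kX_k^*=\one_\Delta(\gl_0-\widetilde T)$. By \eqref{trace},
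\[
\sum_k\tau(X_kX_k^*)=e^{\beta\gl_0}\int_\Delta e^{-\beta\gl}d\gl,\qquad
\tau(X_k^*X_k)=e^{\beta\gl_0}\int_0^\infty e^{-\beta\gl}w_{jk}(\Delta|\gl)\,d\gl .
\]
The trace property completes the proof.
\end{proof}

Suppose that lead $k$ injects a dilute stream of electrons with flux $(2\pi)^{-1}z_ke^{-\beta\gl}d\gl$, where $z_k>0$ is its fugacity. The electrons are independent, and each of them meets the bath in equilibrium. The particle current ($m=0$) and the energy current ($m=1$) from lead $j$ into the dot are defined as incoming minus outgoing flux:
\[
\cJ_j^{(m)}=\frac1{2\pi}\int_0^\infty e^{-\beta\gl}\Big(z_j\gl^m-\sum_kz_k\int_0^\infty\eta^m\,w_{jk}(d\eta|\gl)\Big)d\gl .
\]
Since $\Sigma$ conserves the total energy, the power delivered to the bath is $\sum_j\cJ_j^{(1)}$.

\begin{corollary}
For $m=0,1$ the currents are finite and are given by the Landauer--B\"uttiker formulas
\[
\cJ_j^{(m)}=\sum_{k=1}^nG^{(m)}_{jk}(z_j-z_k),\qquad
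G^{(m)}_{jk}=\frac1{2\pi}\int_0^\infty e^{-\beta\gl}\big\|(\gl-T)_+^{m/2}\Sigma_{jk}(\gl)\Omega\big\|^2d\gl .
\]
In particular, all currents vanish at equal fugacities. Moreover,
\[
\sum_j\cJ^{(0)}_j=0,\qquad\sum_j\cJ_j^{(0)}\log z_j\ge0 .
\]
\end{corollary}

\begin{proof}
The second identity of Proposition \ref{sum} gives
\[
\sum_kG^{(m)}_{jk}=\frac1{2\pi}\int_0^\infty\gl^me^{-\beta\gl}d\gl,
\]
and the formula follows. Together with the first identity it shows that all row and column sums of $G^{(0)}$ equal $(2\pi\beta)^{-1}$. Hence $\sum_{j,k}G^{(0)}_{jk}(h(z_j)-h(z_k))=0$ for every function $h$. The choice $h(z)=z$ gives the conservation law. For $h(z)=z\log z-z$ convexity yields $(z_j-z_k)\log z_j\ge h(z_j)-h(z_k)$, which gives the inequality.
\end{proof}

\begin{remark}
The last two relations are Kirchhoff's rule and the positivity of entropy production. They hold for every bath and every coupling strength, with all emission and absorption processes included. The model is a one-electron model; the Pauli principle between electrons which share the same bath is not taken into account.
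\end{remark}

\end{document}
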